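# Maximal operators on the infinite-dimensional torus: a testing theorem and its limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosz, Martínez-Perales, Paternostro, Rela and Roncal characterized the restricted weak type of maximal operators built from pairwise disjoint $(\varepsilon,l)$-configurations in $\mathbb T^\omega$. For $1<p<\infty$ we characterize both the strong and the weak type $(p,p)$ for every family of Rubio de Francia cubes with a bounded number of non-dyadic sides. No disjointness is assumed, and Muckenhoupt weights are allowed. The criterion is that the inequality hold for indicators of dyadic cubes. It fails if the number of non-dyadic sides is allowed to grow, however slowly. For unrestricted families, the problem contains the $\ell^p$-boundedness problem for every nonnegative matrix with bounded row sums.

## 1. Introduction

### Setting

We write $|E|$ for Haar measure on $\mathbb T^\omega$, $f_E$ for the average of $f$ over $E$, and $e_k$ for the coordinate vectors. Null sets are ignored in partitions.

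The Rubio de Francia sets $V_m$ start from $V_0=\mathbb T^\omega$. The set $V_m$ is obtained from $V_{m-1}$ by halving one side, whose index we call $\kappa(m)$. One has $V_{n^2}=(0,2^{-n})^n\times\mathbb T\times\mathbb T\times\cdots$. To pass to $V_{(n+1)^2}$, one halves side $n+1$ a total of $n$ times, and then sides $1,\dots,n+1$ once each.

A *cube of level $m$* is a translate $R=\prod_kR_k$ of $V_m$, and we put $\ell_k(R)=|R_k|$. The cube is *dyadic* if all $R_k$ are dyadic intervals, where $\mathbb T$ counts as dyadic. Let $\mathcal R$ be the family of all cubes and $\mathcal R_0$ that of all dyadic cubes. An *intermediate basis* is a family $\mathcal R_0\subset\mathcal B\subset\mathcal R$. For $\mathcal B\subset\mathcal R$ put
$$M_{\mathcal B}f=\sup_{R\in\mathcal B}|f|_R\,\chi_R,\qquad M_0=M_{\mathcal R_0}.$$

Let $0<\varepsilon\le\frac12$, and let $Q\in\mathcal R_0$ have $\ell_k(Q)<1$ for $k\le l$. The *$(\varepsilon,l)$-configuration around $Q$* consists of the cubes $Q+(1-\varepsilon)\ell_k(Q)e_k$, $1\le k\le l$. Configurations are called *disjoint* if the sets they cover are pairwise disjoint.

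### Previous results

The operator $M_0$ is of weak type $(1,1)$ [2], whereas $M_{\mathcal R}$ is not of restricted weak type $(p,p)$ for any finite $p$ [5, 6]. The paper [6] asks which intermediate bases have a bounded maximal operator. The best results known to us are the following.

* Let $\mathcal B$ be $\mathcal R_0$ together with disjoint $(\varepsilon_j,l_j)$-configurations. For $1<p<\infty$, $M_{\mathcal B}$ is of restricted weak type $(p,p)$ if and only if $\sup_j\varepsilon_jl_j^{1/p}<\infty$. For $p=1$ the condition is $\sup_jl_j<\infty$ [6, Theorem 1.4].
* For the same bases, Kosz, Rey and Roncal [7] upgraded this to weak type, with sharp constants, and characterized the $L\log L$ endpoint.
* Fraccaroli, Kosz and Roncal [3] used nested arrangements of configurations to prescribe ranges of differentiation.
* For arbitrary bases, weak type is equivalent to the Córdoba–Fefferman covering property [1], which is a condition on all subfamilies.

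The weighted maximal results in [6] are negative. Whether the positive part of [6, Theorem 1.4] holds with weights is asked in Section 4.3 of that paper.

### New results

The **rank** $r(R)$ of a cube is its number of non-dyadic sides. Equivalently, $R$ meets exactly $2^{r(R)}$ dyadic cubes of its own level. The rank of a family is the supremum of the ranks of its members. Any union of configurations has rank one.

As usual, $w\in A_p^{\mathcal B}$ means that $[w]=\sup_{R\in\mathcal B}w_R\,((w^{1-p'})_R)^{p-1}<\infty$. Call $w$ *$p$-admissible* if $w\in A_p^{\mathcal R_0}$ and there is $D\ge1$ with
$$w(Q\pm\ell_k(Q)e_k)\le D\,w(Q)\qquad(Q\in\mathcal R_0,\ k\ge1).$$
Every $w\in A_p^{\mathcal R}$ is $p$-admissible (see §2). For $P\in\mathcal R_0$ set
$$h_P=\sup_{R\in\mathcal B,\ |R|\le|P|}\frac{|R\cap P|}{|R|}\,\chi_R\ \le\ M_{\mathcal B}\chi_P .$$

**Theorem 1 (testing).** *Let $1<p<\infty$ and let $w$ be $p$-admissible. There is $K=K(p,w)$ with the following property. Let $\mathcal B\subset\mathcal R$ have rank at most $s$, let $\mu$ be a Borel measure, and let $X$ be $L^p(\mu)$ or $L^{p,\infty}(\mu)$. Then*
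$$T\le\|M_{\mathcal B}\|_{L^p(w)\to X}\le K^{s+1}T,\qquad\text{where}\quad T=\sup_{P\in\mathcal R_0}\frac{\|h_P\|_X}{w(P)^{1/p}}.$$

In particular, for bounded rank, $M_{\mathcal B}$ is bounded on $L^p$ if and only if $\|M_{\mathcal B}\chi_P\|_p^p\le C|P|$ for all dyadic $P$. Weak type and restricted weak type $(p,p)$ are both equivalent to
$$\Big|\bigcup\{R\in\mathcal B:\ |R|\le|P|,\ |R\cap P|>\lambda|R|\}\Big|\le C\lambda^{-p}|P|\qquad(P\in\mathcal R_0,\ 0<\lambda<1).$$

Theorem 1 comes from an estimate that holds for all cubes at once.

**Theorem 2 (domination).** *Let $1<p<\infty$ and let $w$ be $p$-admissible. There is $K=K(p,w)$ such that for every $f\in L^p(w)$ there are numbers $c_P\ge0$, $P\in\mathcal R_0$, with $\sum_Pc_P^p\,w(P)\le\|f\|_{L^p(w)}^p$ and*
$$|f|_R\le K^{r(R)+1}\sup_{P\in\mathcal R_0,\ |P|\ge|R|}c_P\,\frac{|R\cap P|}{|R|}\qquad\text{for every }R\in\mathcal R.$$

**Corollary 3.** *Let $1<p<\infty$ and $\mathcal B=\mathcal R_0\cup\mathcal S$.*

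*(a) Let $\mathcal S$ be a union of disjoint $(\varepsilon_j,l_j)$-configurations and let $w\in A_p^{\mathcal R}$. Then the strong, weak and restricted weak type $(p,p)$ of $M_{\mathcal B}$ with respect to $w$ are each equivalent to $\sup_j\varepsilon_jl_j^{1/p}<\infty$.*

*(b) Let $l_n\le n$, and let $\mathcal S$ consist of the $(\varepsilon_n,l_n)$-configurations around all dyadic cubes of level $n^2$, $n\ge1$. Then the three unweighted types are each equivalent to $\sup_n\varepsilon_nl_n<\infty$.*

Part (a) gives the weighted transference asked about in [6], for $A_p^{\mathcal R}$ weights. Part (b) shows that the criterion of [6, 7] is false without disjointness.

The next two theorems show that the rank hypothesis cannot be relaxed. Both are unweighted.

**Theorem 4 (sharpness).**

*(a) For each $1<p<\infty$ there is $\gamma>1$ such that, for every $s\ge1$, some finite family $\mathcal B$ of rank $s$ satisfies $\|M_{\mathcal B}\|_{L^p\to L^p}\ge\gamma^sT$. Here $T$ is as in Theorem 1 with $X=L^p$.*

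*(b) Let $0\le\rho(m)\to\infty$. There is an intermediate basis $\mathcal B$, whose cubes of level $m$ have rank at most $\rho(m)$, such that for every $1<p<\infty$:*

* *$\|M_{\mathcal B}\chi_E\|_p\le C_p|E|^{1/p}$ for all measurable product sets $E=\prod_kE_k$;*
* *$M_{\mathcal B}$ is not of restricted weak type $(p,p)$.*

**Theorem 5 (universality).** *Let $A=(a_{ij})_{i,j\ge1}$ be a nonnegative matrix with bounded row sums. There is an intermediate basis $\mathcal B$ such that, for every $1<p<\infty$, $M_{\mathcal B}$ is of strong, weak, or restricted weak type $(p,p)$ if and only if $A$ is of the same type on $\mathbb N$ with counting measure.*

**Corollary 6.** *Let $1<p_0<\infty$. Consider intermediate bases for which $M_{\mathcal B}$ is bounded on $L^p$ for $p>p_0$ and is not of restricted weak type for $p<p_0$. All four possible behaviours at $p_0$ occur:*

1. *strong type;*
2. *weak but not strong type;*
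3. *restricted weak but not weak type;*
4. *not restricted weak type.*

*Cases 1, 2 and 4 occur in rank one. Case 3 requires unbounded rank.*

We do not treat $p=1$, and we do not track the dependence of constants on $p$.

Testing conditions for maximal operators go back to Carleson's embedding theorem and to Sawyer [9]. The difficulty here is that a dyadic cube has unboundedly many faces, and a cube $R$ can enter it through a thin box along any of them. We reach such a box by successive halvings. Small jumps of the dyadic martingale along the way cost a bounded factor per coordinate. Large jumps turn out to be $\ell^p$-summable over all directions and scales together.

## 2. Large jumps

In §§2–4 we fix $1<p<\infty$ and a $p$-admissible weight $w$. We write $\|\cdot\|$ for the norm of $L^p(w)\subset L^1$. Constants depend only on $p$ and $w$.

Interleaving binary digits identifies $(\mathbb T^\omega,\mathcal R_0)$ with $[0,1]$ and its dyadic intervals. We may therefore use two classical facts about dyadic $A_p$ weights (see [4, Chapter IV]):
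$$\|M_0f\|\le C\|f\|,\qquad\int_PM_0(w\chi_P)\,dx\le Cw(P)\quad(P\in\mathcal R_0).\tag{1}$$
The first is Muckenhoupt's theorem, and the second follows from the reverse Hölder inequality. The first implies
$$\sum_{n\in\mathbb Z}2^{np}\,w(\{M_0f>2^n\})\le C\|f\|^p.\tag{2}$$

If $w\in A_p^{\mathcal R}$, Hölder's inequality gives
$$(|E|/|R|)^p\,w(R)\le[w]\,w(E)\qquad(E\subset R\in\mathcal R).\tag{3}$$
The cube halfway between two adjacent dyadic cubes shares half its measure with each. Applying (3) twice shows that such a $w$ is $p$-admissible, with $D=4^p[w]^2$.

Let $f\ge0$. The averages of $f$ over the two children of $Q\in\mathcal R_0$ are $(1\pm\beta_Q)f_Q$ with $0\le\beta_Q\le1$. We put $\beta_Q=0$ if $f_Q=0$. For $t\ge1$ and $0<\delta\le1$ define
$$z_t^\delta f=\sum_{\substack{Q\in\mathcal R_0\text{ of level }t-1\\ \beta_Q>\delta}}f_Q\,\chi_Q .$$
If $\mathbb E_t$ denotes conditional expectation on the dyadic cubes of level $t$, then
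$$\mathbb E_tf\le(1+\delta)\,\mathbb E_{t-1}f+z_t^\delta f.\tag{4}$$

**Lemma 7.** $\sum_{t\ge1}\|z_t^\delta f\|^p\le C\delta^{-2}\|f\|^p$.

*Proof.* We use a standard concavity (Bellman function) argument. Since $\frac12(\sqrt{1+\beta}+\sqrt{1-\beta})\le1-\beta^2/8$,
$$\tfrac18\beta_Q^2\,|Q|\sqrt{f_Q}\le|Q|\sqrt{f_Q}-\sum_{Q'\text{ child of }Q}|Q'|\sqrt{f_{Q'}}.$$
Telescoping gives $\sum_{Q\subset P}\beta_Q^2|Q|\sqrt{f_Q}\le8|P|\sqrt{f_P}$ for every dyadic $P$.

Let $\mathcal J_n=\{Q\in\mathcal R_0:\beta_Q>\delta,\ 2^n<f_Q\le2^{n+1}\}$. For $P\in\mathcal J_n$ we obtain $\sum_{Q\in\mathcal J_n,\,Q\subset P}|Q|\le12\delta^{-2}|P|$. Summing over the maximal cubes of a subfamily gives
$$\sum_{Q\in\mathcal J}|Q|\le12\delta^{-2}\Big|\bigcup_{Q\in\mathcal J}Q\Big|\qquad\text{for every }\mathcal J\subset\mathcal J_n .$$
Hence, for $P\in\mathcal J_n$, (1) yields
$$\sum_{\substack{Q\in\mathcal J_n\\Q\subset P}}w(Q)=\int_0^\infty\sum_{\substack{Q\in\mathcal J_n,\ Q\subset P\\w_Q>\lambda}}|Q|\,d\lambda\le12\delta^{-2}\int_PM_0(w\chi_P)\,dx\le C\delta^{-2}w(P).$$
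Summing over maximal $P$ gives $\sum_{Q\in\mathcal J_n}w(Q)\le C\delta^{-2}w(\{M_0f>2^n\})$. Finally,
$$\sum_t\|z_t^\delta f\|^p\le\sum_n2^{(n+1)p}\sum_{Q\in\mathcal J_n}w(Q),$$
and (2) finishes the proof. ∎

We collect the large jumps in direction $k$ into one function:
$$W_kf=\sup_{u\in\mathbb N}\ \sup_{t:\ \kappa(t)=k}u^22^{-u}\,z_t^{1/u^2}f .$$
Each $t$ belongs to exactly one direction. So Lemma 7 gives a constant $\Lambda\ge1$ with
$$\sum_{k\ge1}\|W_kf\|^p\le C\sum_{u\ge1}u^{2p+4}2^{-up}\,\|f\|^p\le\Lambda\|f\|^p .$$

A *word* is a finite sequence $\alpha=(k_1,\dots,k_r)$ of distinct positive integers. We also use $\alpha$ for its set of letters. Put $|\alpha|=r$ and $W_\alpha f=W_{k_r}\cdots W_{k_1}f$, with $W_\emptyset f=f$. Iterating the last estimate, which requires no linearity, gives
$$\sum_{|\alpha|=r}\|W_\alpha f\|^p\le\Lambda^r\|f\|^p.\tag{5}$$

## 3. Averages over thin boxes

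**Lemma 8.** *Let $Q\in\mathcal R_0$ and let $J\subset\mathbb N$ be finite. Let $B=\prod_kB_k$, where $B_k=Q_k$ for $k\notin J$, and $B_k\subset Q_k$ is a dyadic interval of length $2^{-j_k}|Q_k|$ for $k\in J$. Write $j(F)=\sum_{k\in F}j_k$. Then, for $0\le f\in L^p(w)$,*
$$f_B\le27^{|J|}\max_\alpha\,2^{j(\alpha)}(W_\alpha f)_Q,$$
*where $\alpha$ runs over the words with letters in $J$, including the empty word.*

*Proof.* Let $m$ be the level of $Q$. For $t\ge m$ and $k\in J$ put
$$i_k(t)=\min\big(j_k,\ \#\{\tau:\ m<\tau\le t,\ \kappa(\tau)=k\}\big).$$
For $F\subset J$ define a box $B(F,t)$ as follows. For $k\notin F$ its $k$-th side is $Q_k$. For $k\in F$ its $k$-th side is the dyadic interval of length $2^{-i_k(t)}|Q_k|$ containing $B_k$. This box is a union of dyadic cubes of level $t$. Moreover $B(F,m)=Q$, and $B(J,t)=B$ for large $t$.

Call $t>m$ *active* if $k=\kappa(t)$ lies in $J$ and $i_k(t)>i_k(t-1)$. In that case put $u=j_k-i_k(t-1)\ge1$ and $\delta_t=u^{-2}$. Otherwise put $\delta_t=0$. For each fixed $k$, the values $u=j_k,\dots,1$ occur once each. Thus $\sum_t\delta_t\le|J|\pi^2/6$.

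If $t$ is not active, or if $\kappa(t)\notin F$, then $B(F,t)=B(F,t-1)$.

Suppose now that $t$ is active and $k=\kappa(t)\in F$. Then $B(F,t)$ consists of exactly one child of each level $t-1$ cube in $B(F,t-1)$. Let $0\le g\in L^p(w)$. The right side of (4) is constant on dyadic cubes of level $t-1$, so
$$g_{B(F,t)}\le(1+\delta_t)\,g_{B(F,t-1)}+(z_t^{\delta_t}g)_{B(F,t-1)}.$$
The box $B(F\setminus\{k\},t-1)$ contains $B(F,t-1)$ and is larger in measure by the factor $2^{i_k(t-1)}=2^{j_k-u}$. Also $2^{-u}z_t^{\delta_t}g\le\delta_tW_kg$, by the definition of $W_k$. Therefore
$$g_{B(F,t)}\le(1+\delta_t)\,g_{B(F,t-1)}+\delta_t\,2^{j_k}(W_kg)_{B(F\setminus\{k\},\,t-1)}.\tag{6}$$

Set
$$\Phi(t)=\max_\alpha\,2^{j(\alpha)}(W_\alpha f)_{B(J\setminus\alpha,\,t)}.$$
Apply (6) with $g=W_\alpha f$ and $F=J\setminus\alpha$. Its last term corresponds to the word $\alpha$ followed by the letter $k$. So in all cases $\Phi(t)\le(1+2\delta_t)\Phi(t-1)$. For large $t$ we conclude that
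$$f_B\le\Phi(t)\le e^{|J|\pi^2/3}\,\Phi(m)\le27^{|J|}\,\Phi(m).\qquad∎$$

## 4. Proofs of Theorems 1 and 2

*Proof of Theorem 2.* We may assume $f\ge0$.

**Step 1: the coefficients.** For a word $\alpha$ and $n\in\mathbb Z$, let $\mathcal P(\alpha,n)$ be the family of maximal dyadic cubes $P$ with $(W_\alpha f)_P>2^n$. An *$\alpha$-neighbour* of $P$ is a dyadic cube of the form
$$P+\sum_{k\in\alpha}\sigma_k\,\ell_k(P)e_k,\qquad\sigma_k\in\{-1,0,1\}.$$
There are at most $3^{|\alpha|}$ of them, and each has $w$-measure at most $D^{|\alpha|}w(P)$.

Let $L=(6D\Lambda)^{1/p}$. With the convention $\sup\emptyset=0$, define
$$b_{P'}=\sup\big\{L^{-|\alpha|}2^n:\ P'\text{ is an }\alpha\text{-neighbour of some }P\in\mathcal P(\alpha,n)\big\}.$$
The cubes in $\mathcal P(\alpha,n)$ are disjoint and lie in $\{M_0W_\alpha f>2^n\}$. Bounding the supremum by a sum and using (2) and (5), we get
$$\sum_{P'}b_{P'}^p\,w(P')\le\sum_\alpha\Big(\frac{3D}{L^p}\Big)^{|\alpha|}\sum_n2^{np}\,w(\{M_0W_\alpha f>2^n\})\le C\sum_{r\ge0}2^{-r}\|f\|^p=:C_1^p\|f\|^p.$$
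Put $c_P=b_P/C_1$.

**Step 2: reduction to a box.** Let $R\in\mathcal R$, let $J$ be the set of indices of its non-dyadic sides, and let $r=|J|$. Among the $2^r$ dyadic cubes of the same level that meet $R$, choose $Q$ with $\int_Rf\le2^r\int_{R\cap Q}f$.

For $k\in J$, the interval $R_k\cap Q_k$ shares an endpoint with $Q_k$. Choose the integer $j_k\ge0$ with
$$2^{-j_k-1}<|R_k\cap Q_k|/|Q_k|\le2^{-j_k}.$$
Then $R\cap Q$ lies in a box $B$ as in Lemma 8, and $|B|=2^{-j(J)}|R|$. Hence, for some word $\alpha$ with letters in $J$,
$$f_R\le2^r\,2^{-j(J)}f_B\le54^r\,2^{-j(J\setminus\alpha)}(W_\alpha f)_Q.\tag{7}$$

**Step 3: passing to a neighbour.** For each $k\in\alpha$, replace $Q_k$ by a dyadic interval of the same length that contains at least half of $R_k$. Call the resulting dyadic cube $Q'$. Then
$$\frac{|R\cap Q'|}{|R|}\ge2^{-|\alpha|}\prod_{k\in J\setminus\alpha}2^{-j_k-1}=2^{-r}\,2^{-j(J\setminus\alpha)}.\tag{8}$$

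If $(W_\alpha f)_Q=0$, there is nothing to prove. Otherwise choose $n$ with $2^n<(W_\alpha f)_Q\le2^{n+1}$, and let $P\in\mathcal P(\alpha,n)$ contain $Q$. Let $P'$ be the dyadic cube of the same level as $P$ that contains $Q'$.

Same-generation ancestors of equal or adjacent dyadic intervals are equal or adjacent. So $P'$ is an $\alpha$-neighbour of $P$, and $2^n\le L^rb_{P'}$. By (7) and (8),
$$f_R\le2C_1(108L)^r\,c_{P'}\,\frac{|R\cap P'|}{|R|}.$$
Since $|P'|\ge|R|$, the theorem holds with $K=\max(2C_1,108L)$. ∎

*Proof of Theorem 1.* The lower bound follows from $h_P\le M_{\mathcal B}\chi_P$.

By Theorem 2, $M_{\mathcal B}f\le K^{s+1}\sup_Pc_Ph_P$ at every point. Both choices of $X$ satisfy $\|\sup_ig_i\|_X^p\le\sum_i\|g_i\|_X^p$ for countably many $g_i\ge0$. For $L^{p,\infty}$ this is the union bound for level sets. Hence
$$\|M_{\mathcal B}f\|_X^p\le K^{(s+1)p}\,T^p\sum_Pc_P^p\,w(P)\le K^{(s+1)p}\,T^p\,\|f\|^p.\qquad∎$$

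## 5. Proof of Corollary 3

Since $M_{\mathcal R_0\cup\mathcal S}=\max(M_0,M_{\mathcal S})$, by (1) it always suffices to study $M_{\mathcal S}$. We also use the following observation from [6, 7].

**Gluing.** Suppose that the cubes of $\mathcal S_n$ lie in $\Omega_n$, where the sets $\Omega_n$ are pairwise disjoint. Then
$$M_{\bigcup_n\mathcal S_n}f=\sum_nM_{\mathcal S_n}(f\chi_{\Omega_n}),$$
and the terms have disjoint supports. So each of the strong, weak and restricted weak type $(p,p)$ norms of the union is the supremum of the corresponding norms of the pieces. In §§6–7 we use the strips $\Omega_n=\{2^{-n}<x_1<2^{1-n}\}$.

*(a)* Consider a single $(\varepsilon,l)$-configuration $R^1,\dots,R^l$ around $Q$. The dyadic cubes $Q^k=Q+\ell_k(Q)e_k$ are distinct. The cube $R^k$ has the fraction $\varepsilon$ of its measure in $Q$ and the rest in $Q^k$. In particular,
$$w(R^k)\le(1+D)\min\big(w(Q),w(Q^k)\big).$$

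Let $P$ be dyadic with $|P|\ge|Q|$; otherwise $h_P=0$. The ratio $|R^k\cap P|/|R^k|$ is at most $1$ if $Q^k\subset P$. It equals $\varepsilon$ if $P$ contains $Q$ but not $Q^k$, and it vanishes in the remaining case. Thus
$$\|h_P\|_{L^p(w)}^p\le(1+D)(1+l\varepsilon^p)\,w(P).$$
By Theorem 1, the strong type norm is at most $C(1+\varepsilon l^{1/p})$.

Conversely, the maximal function of $\chi_Q$ is at least $\varepsilon$ on the $l$ disjoint sets $R^k\cap Q^k$. By (3), each of them has $w$-measure at least $c\,w(Q)$. So the restricted weak type norm is at least $c'\varepsilon l^{1/p}$. Gluing completes the proof.

*(b)* Let $P$ be dyadic of level $n^2$. The cubes $P-\varepsilon_n2^{-n}e_k$, $k\le l_n$, belong to $\mathcal S$, and their parts outside $P$ are disjoint. Hence $|\{M_{\mathcal S}\chi_P\ge\frac12\}|\ge\varepsilon_nl_n|P|$. This proves necessity.

For sufficiency, let $P$ be dyadic of level $m$ and put $n_0=\lceil\sqrt m\,\rceil$. All sides of $P$ have length at least $2^{-n_0}$, and only levels $n^2$ with $n\ge n_0$ enter $h_P$.

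Fix such an $n$ and a direction $k\le l_n$. The corresponding cubes of $\mathcal S$ that meet $P$ without lying in it straddle one of the two faces of $P$ orthogonal to $e_k$. Along each face their total measure is at most $2^{n_0-n}|P|$. Along one face each cube has the fraction $\varepsilon_n$ outside $P$. Along the other, each has the fraction $\varepsilon_n$ inside $P$. Therefore
$$\int h_P^p\le|P|+\sum_{n\ge\max(n_0,1)}l_n(\varepsilon_n+\varepsilon_n^p)\,2^{n_0-n}|P|\le\big(1+4\sup_n\varepsilon_nl_n\big)|P|,$$
and Theorem 1 applies. ∎

## 6. Proof of Theorem 4

We take tensor powers of a one-dimensional example. For $0<\varepsilon\le\frac12$, let $H$ be the maximal operator on $\mathbb R$ given by the two intervals $(0,1)$ and $(1-\varepsilon,2-\varepsilon)$.

**A lower bound.** Let $g=\chi_{(0,1)}+\frac12\chi_{(1,2-\varepsilon)}$. Then $Hg=1$ on $(0,1)$ and $Hg=(1+\varepsilon)/2$ on $(1,2-\varepsilon)$. So $\|Hg\|_p^p-\|g\|_p^p\ge2^{-p-1}\varepsilon$, while $\|g\|_p^p\le2$. Thus
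$$\|Hg\|_p^p\ge(1+2^{-p-2}\varepsilon)\,\|g\|_p^p.\tag{9}$$

**An upper bound for sets.** We claim that, if $\varepsilon^{p-1}\le1-2^{1-p}$, then
$$\|H\chi_E\|_p^p\le(1+2\varepsilon^p)\,|E|\qquad\text{for all measurable }E\subset\mathbb R.\tag{10}$$
Let $a,b,c$ be the measures of the parts of $E$ in $(0,1-\varepsilon)$, $(1-\varepsilon,1)$ and $(1,2-\varepsilon)$. By symmetry we may assume $a\ge c$. With $x=a+b\le1$,
$$\|H\chi_E\|_p^p=x^p+(1-\varepsilon)(b+c)^p\le x^p+b^p+c.$$
The inequality holds because $c\mapsto(1-\varepsilon)(b+c)^p-c$ is convex and is at most $b^p$ at both $c=0$ and $c=1-\varepsilon$.

If $x\ge\frac12$, then $x^p+b^p\le x+\varepsilon^p\le(1+2\varepsilon^p)x$. If $x<\frac12$, then $x^p+b^p\le(2^{1-p}+\varepsilon^{p-1})x\le x$. Since $x+c\le|E|$, (10) follows.

**Tensor powers.** Let $Q$ be a dyadic cube of level $n^2$ with $n>s$. Put
$$\mathcal T(s,\varepsilon)=\Big\{Q+(1-\varepsilon)2^{-n}\sum_{k\in F}e_k:\ F\subset\{2,\dots,s+1\}\Big\}.$$
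This family has rank $s$. On nonnegative product functions its maximal operator factorizes into $s$ rescaled copies of $H$ and one averaging operator in the remaining variables. The latter is an $L^p$-contraction and fixes the indicator of the set over which it averages. So (9) gives
$$\|M_{\mathcal T}\|_{L^p\to L^p}^p\ge(1+2^{-p-2}\varepsilon)^s.$$
For product sets $E$, and $\varepsilon$ as in (10), we also have
$$\|M_{\mathcal T}\chi_E\|_p^p\le(1+2\varepsilon^p)^s\,|E|.$$

For (a), fix $\varepsilon$ so small that (10) holds and $2\varepsilon^p<2^{-p-2}\varepsilon$.

For (b), take $\varepsilon_s=(\log s)/s$ for $s\ge2$. Place $\mathcal T(s,\varepsilon_s)$ in the strip $\Omega_s$, at a level $n^2$ with $\rho(n^2)\ge s$. Let $\mathcal B$ be the union of these families and $\mathcal R_0$.

Fix $p>1$. Then $s\varepsilon_s^p\to0$, and (10) applies for all but finitely many $s$. The exceptional families contain finitely many cubes, so they give a bounded operator. If $E$ is a product set, so is each $E\cap\Omega_s$. The gluing identity therefore gives $\|M_{\mathcal B}\chi_E\|_p\le C_p|E|^{1/p}$.

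On the other hand, $s\varepsilon_s\to\infty$, so $M_{\mathcal B}$ is unbounded on every $L^q$ with $1<q<\infty$. By Marcinkiewicz interpolation with $L^\infty$, it is not of restricted weak type for any finite exponent. ∎

## 7. Universality

The following lemma is a dual form of Rosenthal's inequality [8].

**Lemma 9.** *Let $\Sigma_1,\dots,\Sigma_l$ be independent events of positive probability, let $1<p<\infty$, and let $0\le f\in L^p$. Then*
$$\sum_i\mathbb P(\Sigma_i)\,\big(\mathbb E[f\mid\Sigma_i]-2\,\mathbb Ef\big)_+^p\le C_p\,\mathbb Ef^p.$$

*Proof.* Let $f_i$ be the conditional expectation of $f$ on $\sigma(\Sigma_1,\dots,\Sigma_i)$, with $f_0=\mathbb Ef$. By independence,
$$\mathbb E[f\mid\Sigma_i]-2\,\mathbb Ef=\mathbb E[f_i-2f_{i-1}\mid\Sigma_i].$$
By Jensen's inequality, the $i$-th term of the sum is at most $\mathbb E(f_i-2f_{i-1})_+^p$.

For $x,y\ge0$ we have
$$(y-2x)_+^p\le C_p\big(y^p-x^p-px^{p-1}(y-x)\big).$$
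Indeed, the case $x=0$ is trivial, and by homogeneity we may otherwise take $x=1$. The bracket is then nonnegative, positive for $y\ge2$, and asymptotic to $y^p$.

Take $x=f_{i-1}$ and $y=f_i$. The linear term has mean zero, so the $i$-th term is at most $C_p(\mathbb Ef_i^p-\mathbb Ef_{i-1}^p)$. Summing over $i$ proves the lemma. ∎

Let $\|\cdot\|_*$ denote any one of the strong, weak and restricted weak type $(p,p)$ norms.

**Proposition 10.** *Let $A=(a_{ij})_{i\in I,j\in J}$ be a finite nonnegative matrix with row sums at most $\frac12$. In any of the strips there is a finite family $\mathcal S\subset\mathcal R$, of rank at most $|J|$, such that for all $1<p<\infty$ and all three types*
$$\tfrac14\|A\|_*\le\|M_{\mathcal S}\|_*\le C_p\,(1+\|A\|_*).$$

*Proof.* **Construction.** We place an abelian cover of the complete bipartite graph on $I\sqcup J$ inside the dyadic grid. Take $n>|I||J|$ so large that the strip contains a dyadic cube $Q_0$ of level $n^2$. Put $N=2^n$. Identify the pairs $(i,j)$ with distinct coordinates in $\{2,\dots,n\}$, and write $e_{ij}$ for the corresponding vectors. For $v\in\mathbb Z_N^{I\times J}$ let $Q_v=Q_0+v/N$.

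Let $[x]$, $x\in I\sqcup J$, be the standard basis of $\mathbb Z_N^{I\sqcup J}$. Fix $i_0\in I$ and put
$$\pi(v)=[i_0]+\sum_{i,j}v_{ij}\,([j]-[i]),\qquad G_x=\pi^{-1}([x]).$$
Then $0\in G_{i_0}$ and $G_i+e_{ij}=G_j$. So the sets $G_x$ are disjoint and have a common cardinality $\nu\ge1$. Let $\mathcal S$ consist of the cubes
$$R_v=Q_v+\frac1N\sum_ja_{ij}e_{ij}\qquad(i\in I,\ v\in G_i).$$

For $v\in G_i$ and $F\subset J$ write $v_F=v+\sum_{j\in F}e_{ij}$. The cubes $Q_{v_F}$ cover $R_v$, and
$$|R_v\cap Q_{v_F}|=|Q_0|\prod_{j\in F}a_{ij}\prod_{j\notin F}(1-a_{ij}).\tag{11}$$

**Lower bound.** Given $\xi\ge0$ on $J$, let $f=\sum_j\xi_j\sum_{u\in G_j}\chi_{Q_u}$. Then $\|f\|_p^p=\nu|Q_0|\,\|\xi\|_p^p$, and $f$ is an indicator if $\xi$ is.

Since $\prod_j(1-a_{ij})\ge\frac12$, formula (11) gives $f_{R_v}\ge\frac12(A\xi)_i$ for $v\in G_i$. The sets $R_v\cap Q_v$ are disjoint and have measure at least $|Q_0|/2$. Thus
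$$|\{M_{\mathcal S}f>\lambda/2\}|\ge\tfrac12\,\nu|Q_0|\ \#\{i:(A\xi)_i>\lambda\}\qquad(\lambda>0).$$
This proves the lower bound for all three types.

**Upper bound: splitting the average.** For $v\in G_i$,
$$\pi(v_F)=(1-|F|)\,[i]+\sum_{j\in F}[j].$$
If $|F|\ne1$, the coefficient of $[i]$ is nonzero modulo $N$. In that case $v_F$ determines $i$ and $F$, and hence $v$. Consequently the sets
$$U_v=R_v\cap\bigcup_{|F|\ne1}Q_{v_F}$$
are pairwise disjoint.

For $u\in G_j$, let $\Sigma(u,i)$ be the slab of $Q_u$ in which the coordinate $(i,j)$ lies in the initial fraction $a_{ij}$ of its range. For fixed $u$, these slabs are independent events in $Q_u$, with probabilities $a_{ij}$. Also $R_v\cap Q_{v+e_{ij}}\subset\Sigma(v+e_{ij},i)$. Terms with $a_{ij}=0$ are omitted below.

Let $0\le f\in L^p$, and put $\varphi(u)=f_{Q_u}$ for $u\in\bigcup_jG_j$. Then $|Q_0|\,\|\varphi\|_p^p\le\|f\|_p^p$. For $v\in G_i$ define
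$$\tilde A\varphi(v)=\sum_ja_{ij}\,\varphi(v+e_{ij}),$$
$$\eta(v)=\frac1{|Q_0|}\int_{U_v}f+\sum_ja_{ij}\big(f_{\Sigma(v+e_{ij},i)}-2\varphi(v+e_{ij})\big)_+ .$$
Then $f_{R_v}\le2\tilde A\varphi(v)+\eta(v)$, so
$$|\{M_{\mathcal S}f>\lambda\}|\le|Q_0|\ \#\{v:\ 2\tilde A\varphi(v)+\eta(v)>\lambda\}.\tag{12}$$

Apply Jensen's inequality to each of the two terms of $\eta(v)$, using $|U_v|\le|Q_0|$ and $\sum_ja_{ij}\le1$. Then sum over $v$, using the disjointness of the $U_v$ for the first term and Lemma 9 in each $Q_u$ for the second. This gives
$$|Q_0|\sum_v\eta(v)^p\le C_p\|f\|_p^p.\tag{13}$$

**Upper bound: comparing $\tilde A$ with $A$.** For nonnegative vectors $\xi,\zeta$ we have
$$\langle A\xi,\zeta\rangle\le p'\|A\|_*\,\|\xi\|_p\|\zeta\|_{p'}.$$
Here $\zeta$ must be an indicator in the weak case, and both vectors must be indicators in the restricted weak case. These two cases use the inequality $\sum_{i\in F}g_i\le p'\|g\|_{p,\infty}|F|^{1/p'}$.

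Let $\phi\ge0$ be a function on $\bigcup_jG_j$ and $\psi\ge0$ a function on $\bigcup_iG_i$, subject to the same restrictions. Let $\phi^{(r)}_j$ be the $r$-th largest value of $\phi$ on $G_j$, and define $\psi^{(r)}_i$ likewise. Rearrangements of indicators are indicators. The rearrangement inequality and Hölder's inequality give
$$\langle\tilde A\phi,\psi\rangle=\sum_{i,j}a_{ij}\sum_{v\in G_i}\phi(v+e_{ij})\psi(v)\le\sum_{r=1}^\nu\langle A\phi^{(r)},\psi^{(r)}\rangle\le p'\|A\|_*\|\phi\|_p\|\psi\|_{p'}.\tag{14}$$

In the strong and weak cases, take $\phi=\varphi$.

In the restricted weak case $f=\chi_E$, so $0\le\varphi\le1$ and $\sum_u\varphi(u)\le|E|/|Q_0|$. Apply (14) to $\phi=\chi_{\{\varphi>t\}}$ and integrate over $0<t<1$. By Jensen's inequality, $\int_0^1(\#\{\varphi>t\})^{1/p}\,dt\le(\sum_u\varphi(u))^{1/p}$.

In all three cases we obtain
$$\langle\tilde A\varphi,\psi\rangle\le p'\|A\|_*\,|Q_0|^{-1/p}\|f\|_p\,\|\psi\|_{p'}.$$
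In the strong case, duality bounds the $\ell^p$ norm of $\tilde A\varphi$ by $p'\|A\|_*|Q_0|^{-1/p}\|f\|_p$. In the other two cases, the choice $\psi=\chi_{\{\tilde A\varphi>\lambda\}}$ bounds its $\ell^{p,\infty}$ norm by the same quantity. Together with (12) and (13), this proves the upper bound. ∎

*Proof of Theorem 5.* Rescale $A$ so that its row sums are at most $\frac12$. Let $A_n$ be its upper left $n\times n$ corner. By monotone convergence, $\|A\|_*=\sup_n\|A_n\|_*$. Apply Proposition 10 to $A_n$ in the strip $\Omega_n$, glue the resulting families, and add $\mathcal R_0$. ∎

*Proof of Corollary 6.* For cases 1 and 4 we use the examples of [6]. Take disjoint configurations with $\varepsilon_j=1/(j+1)$, and with $l_j=\lfloor j^{p_0}\rfloor$ or $l_j=\lfloor j^{p_0}\log(j+2)\rfloor$ respectively. Corollary 3(a) gives the stated behaviour.

For cases 2 and 3, glue the families given by Proposition 10 for the following matrices $A_n$, and add $\mathcal R_0$.

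*Case 2.* Let $A_n$ be the single column $(\frac12i^{-1/p_0})_{i\le n}$, so that the rank is one. At $p_0$ its weak type norm is at most $\frac12$. Its strong type norm is $\frac12(\sum_{i\le n}1/i)^{1/p_0}$, which tends to infinity.

*Case 3.* Let $l=\lceil(2n)^{p_0}\rceil$ and $a_{ij}=l^{-1/p_0}j^{-1/p_0'}$ for $i\le l$, $j\le n$. The row sums are at most $\frac12$. For $\xi\ge0$,
$$\|A_n\xi\|_{p_0,\infty}=\sum_{j\le n}j^{-1/p_0'}\xi_j .$$
For $\xi=\chi_F$ this is at most $p_0|F|^{1/p_0}$. The weak type norm, however, is $(\sum_{j\le n}1/j)^{1/p_0'}$, which tends to infinity.

In both cases the behaviour for $p\ne p_0$ follows by Marcinkiewicz interpolation. By Theorem 1, case 3 is impossible in bounded rank. ∎

## 8. The class of weights in Corollary 3

Question 2 of [6] concerns the bases $\mathcal B$ built there from disjoint configurations, with critical exponent $p_0$. It asks whether $A_p^{\mathcal B}$ characterizes boundedness on $L^p(w)$ for $p>p_0$. For every $p_0>1$ the answer is no. In particular, $A_p^{\mathcal R}$ cannot be replaced by $A_p^{\mathcal B}$ in Corollary 3(a). This follows from a form of Rubio de Francia's extrapolation argument [4].

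**Proposition 11.** *Let $\mathcal B$ be an intermediate basis and $1<p<\infty$. If $M=M_{\mathcal B}$ is bounded on $L^p(w)$ for every $w\in A_p^{\mathcal B}$, then $M$ is bounded on $L^q$ for every $q>1$.*

*Proof.* Suppose that $M$ is bounded on $L^r$, with norm $C_r$, for some $1<r\le p$. This holds for $r=p$. Put $q=rp/(r+p-1)$.

For $1\le f\in L^q$ let
$$u=\sum_{n\ge0}(2C_r)^{-n}M^n(f^{q/r}).$$
Then $u\in L^r$, $u\ge f^{q/r}$ and $Mu\le2C_ru$. The last inequality gives $u_R\le2C_r\inf_Ru$ for $R\in\mathcal B$, so $w=u^{1-p}$ belongs to $A_p^{\mathcal B}$.

Since $f^pw\le u^r$, we have $Mf\in L^p(w)$. By Hölder's inequality,
$$\int(Mf)^q\le\Big(\int(Mf)^pw\Big)^{q/p}\Big(\int u^r\Big)^{1-q/p}<\infty.$$
By monotonicity, $M$ maps all of $L^q$ into $L^q$. It is therefore bounded there. Otherwise we could choose $f_n\ge0$ with $\|f_n\|_q=1$ and $\|Mf_n\|_q\ge4^n$, and then $M(\sum_n2^{-n}f_n)\notin L^q$.

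Finally, $0<q-1\le(r-1)/p'$. Iterating gives exponents tending to $1$, and interpolation with $L^\infty$ finishes the proof. ∎

## References

1. A. Córdoba, R. Fefferman, *A geometric proof of the strong maximal theorem*, Ann. of Math. 102 (1975).
2. E. Fernández, L. Roncal, *A decomposition of Calderón–Zygmund type and some observations on differentiation of integrals on the infinite-dimensional torus*, Potential Anal. 53 (2020).
3. M. Fraccaroli, D. Kosz, L. Roncal, *On differentiation of integrals in Lebesgue spaces*, arXiv:2505.05425.
4. J. García-Cuerva, J. L. Rubio de Francia, *Weighted Norm Inequalities and Related Topics*, North-Holland, 1985.
5. D. Kosz, *On differentiation of integrals in the infinite-dimensional torus*, arXiv:2003.01633.
6. D. Kosz, J. C. Martínez-Perales, V. Paternostro, E. Rela, L. Roncal, *Maximal operators on the infinite-dimensional torus*, arXiv:2109.04811.
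7. D. Kosz, G. Rey, L. Roncal, *Weak-type maximal function estimates on the infinite-dimensional torus*, arXiv:2211.11641.
8. H. P. Rosenthal, *On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables*, Israel J. Math. 8 (1970).
9. E. T. Sawyer, *A characterization of a two-weight norm inequality for maximal operators*, Studia Math. 75 (1982).
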